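# A complete classification of the closed forms in the Chen–Wang expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang expand a basic hypergeometric series in terms of certain terminating series. In thirty cases they evaluate these series and obtain representations of the mock theta functions of orders 2, 3, 5, 6 and 8. We determine every case, with any number of parameters, in which the terminating series has a closed form, where nested sums of any depth count as closed forms. We also determine every case in which the closed form is of Appell–Lerch or Hecke type: up to rational factors there are 32 isolated cases and two one-parameter families. This extends the method to orders 7 and 10 and shows that the resulting list is complete.

## 1. Introduction

Fix $q$ with $0<|q|<1$ and a value of $\log q$. Write $(b)_k=(b;q)_k$, and let $a\notin\{0,q^{-1},q^{-2},\dots\}$. For a sequence $\beta$ put

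$$T_n=\sum_{k=0}^n(q^{-n},aq^n)_k\,q^k\beta_k,\qquad \alpha_n=(-1)^nq^{\binom n2}\frac{(1-aq^{2n})(a)_n}{(1-a)(q)_n}\,T_n. \tag{1.1}$$

By Bailey inversion, this says that $(\alpha,\beta)$ is a Bailey pair, that is, $\beta_k=\sum_{n=0}^k\alpha_n/((q)_{k-n}(aq)_{k+n})$. After renaming parameters, the main theorem of Chen and Wang [CW, Theorem 1.2] is

$$\frac{(aq,aq/\rho_1\rho_2)_\infty}{(aq/\rho_1,aq/\rho_2)_\infty}\sum_{k\ge0}(\rho_1,\rho_2)_k\Big(\frac{aq}{\rho_1\rho_2}\Big)^k\beta_k=\sum_{n\ge0}\frac{(\rho_1,\rho_2)_n}{(aq/\rho_1,aq/\rho_2)_n}\Big(\frac{aq}{\rho_1\rho_2}\Big)^n\alpha_n, \tag{1.2}$$

with $\beta_k=u^k(b_1,\dots,b_m)_k/(q,c_1,\dots,c_m)_k$. It yields representations of mock theta functions when $T_n$ can be evaluated.

### Previous results

Chen and Wang give thirty identities of the form (1.2), building on Liu [L1]. They leave open the evaluation of a ${}_4\phi_3$ for order 7 and of a ${}_3\phi_2$ for order 10. Hecke-type series for these two orders had been found in other ways by Andrews [A2] and Choi [C].

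Liu [L2] later gave further evaluations and more than a hundred Hecke-type identities, and Wang and Ma [WM] gave more general expansion formulas. Many Bailey pairs with explicit $\alpha$ and $\beta$ follow from [S, A1, BIS, MSZ]. Lovejoy [Lo] constructed infinite families in which $\alpha$ is of Hecke type and $\beta$ is a multisum.

All these results are constructions. Non-existence of closed forms is known for particular families, such as ${}_3F_2(1)$ [W]. I know of no earlier classification for (1.1).

### Definitions

A *term* is a sequence $\beta$ such that, for large $k$, $\beta_k\ne0$ and $\beta_{k-1}/\beta_k$ is a rational function of $q^k$. Two terms are *similar* if their quotient is eventually a rational function of $q^k$. When we write a term as a product, vanishing factors are omitted.

Following the idea of [HS], call a sequence $y$ *Liouvillian* if there are $m\ge1$, sequences $y^{(1)},\dots,y^{(l)}=y$ and nonzero rational functions $R_j$ with this property: for large $n$,

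$$y^{(j)}_{n+m}-R_j(q^{n/m})\,y^{(j)}_n$$

is a linear combination of shifts of $y^{(1)},\dots,y^{(j-1)}$, with coefficients rational in $q^{n/m}$. This class contains products of $q$-factorials in any base $q^{i/j}$, formulas that depend on a residue class of $n$, and nested indefinite sums of these.

Call $y$ *of Hecke type* if we can take $R_j(q^{n/m})=c_jq^{\lambda_jn}$ with $\lambda_j\in\mathbb Z$, and all coefficients rational in $q^n$. For rational $\lambda,\mu,\nu$, this class contains the Appell–Lerch summands $c^nq^{\lambda n^2}/(1-bq^n)$, the sums $c^nq^{\lambda n^2}\sum_{|j|\le\nu n}b^jq^{\mu j^2}$, and their iterates of any depth.

Clearly $T$ lies in either class if and only if $\alpha$ does.

Let $\mathbb E=\mathbb C^*/q^{\mathbb Z}$, and write $\equiv$ for equality in $\mathbb E$. Call $s$ *special* if $s^2\equiv a$; there are four special classes. For $\mathbf b=(b_1,\dots,b_m)$ with $m\geq 0$, put

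$$B_k(\mathbf b)=\frac1{(b_1,\dots,b_m)_k},\qquad B^*_k(\mathbf b)=\frac{\big((-1)^mb_1\cdots b_m/a\big)^k\,q^{(m-2)\binom k2}}{(b_1,\dots,b_m)_k}.$$

### New results

**Theorem 1.** *Let $\beta$ be a term. Then $T$ is Liouvillian if and only if $\beta$ is similar to one of the following, with nonzero parameters.*

1. $\dfrac{(b_1b_2b_3/a)_k}{(b_1,b_2,b_3)_k}$.

2. $\dfrac{(c,\chi c)_k}{(s,\chi s,b,c^2/b)_k}$, *with $s$ special and $\chi$ of order 2 in $\mathbb E$.*

3. $\dfrac{(c,\chi c,\chi^2c)_k}{(aq)_{2k}\,(c^3/a)_k}$, *with $\chi$ of order 3 in $\mathbb E$.*

4. $\dfrac{(c,a/c)_k}{(aq)_{2k}}$.

5. $B_k(\mathbf b)$ *or* $B_k^*(\mathbf b)$, *where $m\le2$, or $m=3$ and two entries are special and inequivalent, or $m=4$ and all four entries are special and inequivalent.*

**Theorem 2.** *Let $a\in\{1,q,q^2,\dots\}$, as in all thirty identities of* [CW]*, and let $\beta$ be a term. If $T$ is of Hecke type, then $\beta$ is similar to one of*

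- (i) $B_k(\mathbf b)$ *or* $B^*_k(\mathbf b)$, *where $\mathbf b$ is a subset of $\{q,-q,q^{1/2},-q^{1/2}\}$;*
- (ii) $1/(bq,q/b)_k$;
- (iii) $(b,q/b)_k/(q)_{2k}$.

*Conversely, $T$ is of Hecke type for each of these terms. It remains so if the term is multiplied by a rational function of $q^k$ whose poles lie in $\{0,\infty\}\cup\pm q^{\mathbb Z/2}$.*

The main new content is the necessity in these two theorems. When one lower parameter equals $q$, the cases of Theorem 1 are contiguous to classical summations. The theorems concern the coefficients in (1.2); they do not say that other Eulerian series cannot be mock modular.

Most of the sufficiency comes from one explicit recurrence. Its case $d=1$ is equivalent to an evaluation of Liu used in [CW]. Its case $d=2$ adds a parameter to Andrews' $q$-Watson sum [A1] and supplies orders 7 and 10.

**Theorem 3.** *For $d=1,2,3$, let $\kappa=1/(aq^2),\ 1/q,\ a/q$ respectively. Put $c=\kappa b_1\cdots b_{4-d}$ and*

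$$\beta_k=\frac{(c;q^d)_k}{(b_1,\dots,b_{4-d})_k\prod_{i=1}^{d-1}(aq^{2-i};q^2)_k},\qquad U_n=\frac{(a)_n}{(q)_n}T_n,$$

*with $U_n=0$ for $n<0$. Then for $n\ge1$,*

$$\prod_i(1-b_iq^{n-1})\,U_n-\kappa\prod_i(b_i-aq^{n-d+1})\,U_{n-d}=q^n(1-aq^{2n-d})\frac{(aq^{1-d})_{n-1}}{(q)_n}\prod_i(1-b_i/q). \tag{1.3}$$

Both evaluation problems at the end of [CW] can now be answered.

**Corollary 4.** *Let $\theta_n=\sum_{j=0}^nq^{j(n-j)}$. Then*

$${}_4\phi_3\Big({q^{-n},q^n,q,0\atop -q,q^{1/2},-q^{1/2}};q,q\Big)=\frac{2-(1-q^n)\theta_n}{1+q^n}.$$

*On the other hand, ${}_3\phi_2\big({q^{-n},-q^{n+1},0\atop q^{3/2},-q^{3/2}};q,q\big)$ is not Liouvillian.*

So the route to order 10 proposed in [CW] gives no closed form. Section 2 gives a route that does.

For the necessity, we attach to $\beta$ a $q$-difference module with two involutions, using twisted cohomology in the manner of Aomoto. We show that the involutions act at their fixed points as reflections or trivially, and that this forces a solvable module to have dimension at most 3. This use of reflections is modelled on Beukers and Heckman [BH]. The viewpoint of symmetric difference equations is due to Rains [R].

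## 2. Explicit evaluations

**Proof of Theorem 3.** Both sides are rational in the parameters, so we may take these generic. Let $\Pi(y)=\sum_{i=0}^4\pi_iy^i$ satisfy $\Pi(1/X)=0$. Then

$$\frac{\Pi(\zeta)-\zeta^4\Pi(1/\zeta)}{\zeta(1-\zeta^2)}=\frac1X\Big[\frac{\Pi(X)}{1-X^2}-(\pi_0-\pi_4)(1-X\zeta)(1-X/\zeta)\Big]. \tag{2.1}$$

Indeed, both sides are linear in $\zeta+1/\zeta$ with slope $\pi_0-\pi_4$, and they agree at $\zeta=X$.

Take $\zeta=\sqrt a\,q^{n-d/2}$, $X=\sqrt a\,q^{k-d/2}$ and $\Pi(y)=p(y)(Xy)_d$, where $p(y)=\prod_i(1-b_iq^{d/2-1}y/\sqrt a)$. Then $\pi_0=1$, $\pi_4=cq^{dk}$, and

$$\frac{\Pi(X)}{1-X^2}=A_k:=\prod_i(1-b_iq^{k-1})\prod_{i=1}^{d-1}(1-aq^{2k-i}).$$

Put $W_k=(a)_{n-d}(q^{-n},aq^{n-d})_k\beta_k/(q)_n$. Since $\beta_{k+1}/\beta_k=(1-cq^{dk})/A_{k+1}$, identity (2.1) gives

$$q^kW_k\big[p(\zeta)(X\zeta)_d-\zeta^4p(1/\zeta)(X/\zeta)_d\big]=q^n(1-\zeta^2)(A_kW_k-A_{k+1}W_{k+1}).$$

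Sum over $k\ge0$. The right side telescopes to the right side of (1.3). On the left,

$$\sum_kq^kW_k(X\zeta)_d=U_n,\qquad\sum_kq^kW_k(X/\zeta)_d=(-1)^dq^{\binom d2-nd}U_{n-d}.$$

Finally, $p(\zeta)=\prod_i(1-b_iq^{n-1})$ and $(-1)^dq^{\binom d2-nd}\zeta^4p(1/\zeta)=\kappa\prod_i(b_i-aq^{n-d+1})$. ∎

**Orders 7 and 10.** Take $d=2$, $b_1=-q$, $b_2=0$. Note that $\theta_n=2+q^{n-1}\theta_{n-2}$ for $n\ge1$, where $\theta_{-1}=0$.

For $a=q^2$, (1.3) reads $U_n=q^{n+1}U_{n-2}+2q^n$. Hence $U_n=q^n\theta_n$. To pass from $a=q^2$ to $a=q$ with the same $\beta$, use the termwise identity

$$(1-aq^{2n})T_n^{(a)}=(1-aq^n)T_n^{(aq)}+aq^n(1-q^n)T_{n-1}^{(aq)}.$$

For $a=1$, divide (1.3) by $1-a$ and let $a\to1$. The result says that $v_n=(2-(1+q^n)T_n)/(1-q^n)$ satisfies $v_n=2+q^{n-1}v_{n-2}$ for $n\ge3$. Directly, $v_1=2$ and $v_2=2+q$, so $v_n=\theta_n$. We obtain:

| $a$ | $\beta_k$ | $T_n$ |
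|---|---|---|
| $1$ | $1/(q^{k+1})_k$ | $(2-(1-q^n)\theta_n)/(1+q^n)$ |
| $q$ | $1/(q^{k+1})_{k+1}$ | $(q^n\theta_n+q^{2n}\theta_{n-1})/(1-q^{2n+1})$ |
| $q^2$ | $1/(q^{k+1})_{k+1}$ | $q^n\theta_n/(1-q^{n+1})$ |

These are forms of the seventh order pairs of [A2]. Insert them in (1.2) and let $\rho_2\to\infty$. Up to elementary factors:

- $\rho_1\to\infty$ gives the seventh order functions $\mathcal F_0,\mathcal F_2,\mathcal F_1$.
- $(a,\rho_1)=(q,-q),\ (q^2,-q),\ (1,q^{1/2}),\ (q^2,q^{3/2})$ gives the tenth order functions $\phi(q),\ \psi(q),\ X(q^{1/2}),\ \chi(q^{1/2})$.

**Proof of Corollary 4, given Theorem 1.** The first claim is the first row of the table. For the second, $a=-q$ and $\beta=B(q,q^{3/2},-q^{3/2})$, and no entry is special. The ratio $\beta_{k-1}/\beta_k$ grows like the cube of $q^k$ as a function of $q^k$. The only terms in Theorem 1 with this property are the $B(\mathbf b)$ with $m=3$, and these have two special entries. ∎

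## 3. The module attached to a term

Put $x_k=\sqrt a\,q^k$, $z_n=\sqrt a\,q^n$, $Z=z+1/z$, $K=\mathbb C(z)$ and $K_m=\mathbb C(z^{1/m})$.

### 3.1. Modules

A *module* is a $K$-vector space with an additive bijection $S$ such that $S(g(z)v)=g(qz)Sv$. Sequences, identified when they agree for large $n$, form a module $\mathrm{Seq}$ in which $z$ acts as $z_n$ and $S$ is the shift.

Call a finite-dimensional module $Y$ *solvable* if, for some $m$, $Y\otimes K_m$ has a full flag stable under $S^m$. Call it *Gaussian* if $Y$ itself has such a flag, with each quotient spanned by a vector satisfying $S^mv=cz^\lambda v$. Both properties pass to subquotients and extensions.

A sequence is Liouvillian if and only if it generates a solvable module. Indeed, given $y^{(1)},\dots,y^{(l)}$, the $K_m$-span $Y$ of their shifts has an $S^m$-stable flag, and $Y\otimes_KK_m$ is the sum of the Galois conjugates of $Y$. Conversely, a basis adapted to a flag supplies the $y^{(j)}$. In the same way, a sequence is of Hecke type if and only if it generates a Gaussian module.

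For $\xi\in\mathbb C$, let $E_\xi=Kv$ be the module with

$$Sv=\frac{1-\xi z}{1-\xi/(qz)}\,v,$$

and let $E_\infty=Kv$ with $Sv=qz^2v$. The module $E_\xi$ is Gaussian if $\xi\in\{0,\infty\}$ or $\xi^2\equiv1$.

### 3.2. Normalisation

The *ratio* of a term $w$ is the rational function $r$ with $w_{k-1}/w_k=r(x_k)$. A factor $(b)_k$ in the denominator gives a zero of $r$ at $q\sqrt a/b$. So special parameters correspond to the $q^{\mathbb Z}$-orbits of $\pm1$ and $\pm q^{1/2}$, which we call the *fixed orbits*. Zeros and poles of $r$ always mean those in $\mathbb C^*$.

Passing to a similar term lets us multiply $r$ by a power of $q$, or replace a factor $1-cx$ by $1-cq^jx$. Given $\beta$, we choose a similar term $w$ as follows. If its ratio can be made $1-\lambda x+x^2$, we do so. Otherwise we arrange:

- **(R1)** No orbit contains both a zero and a pole of $r$.
- **(R2)** The zeros in each orbit lie at a single point. For the fixed orbits these points are $\pm1,\pm q^{1/2}$. For two other mutually inverse orbits, the points are mutually inverse.
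- **(R3)** If $r(0)\in q^{\mathbb Z}$, then $r(0)=1$. If the value of $r/x^2$ at $\infty$ is in $q^{\mathbb Z}$, then it is 1.

A power of $q$ achieves one condition of (R3). If both apply, then $r$ has a pole, since otherwise we are in the quadratic case. Moving that pole achieves the other condition.

Define

$$\varphi(x)=x+\frac{1-r(x)}x=\frac{P(x)}{Q(x)},\qquad D=\max(\deg P,\deg Q),$$

with $P,Q$ coprime. Then $D=0$ exactly in the quadratic case. Write $x_k\beta_k=f_0(x_k)w_k$ for large $k$, with $f_0\in\mathbb C(x)^*$.

### 3.3. The module $H$

Let $\mathcal A=\mathbb C(x)\otimes_{\mathbb C}K$, and define

$$\nabla f=r(x)f(x,z)-(1-xz)(1-x/z)f(qx,z),\qquad H=\mathcal A/\nabla\mathcal A.$$

Write $[f]$ for the class of $f$. The substitution $z\mapsto1/z$ induces an involution $\sigma$ of $H$.

At $x=1/z$ we have $\nabla f=r(1/z)f$. Hence every class has a representative $(1-xz)f$. Such a representative lies in $\nabla\mathcal A$ exactly when it equals $\nabla((1-xz)g)$ for some $g$, that is, when

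$$f=rg-(1-qxz)(1-x/z)\,g(qx,z).$$

This condition is invariant under $z\mapsto1/(qz)$. So

$$\tau[(1-xz)f(x,z)]=[(1-xz)f(x,1/(qz))]$$

defines a second involution. Then $S=\tau\sigma$ makes $H$ a module, with $\sigma S\sigma=\tau S\tau=S^{-1}$ and

$$S[(1-x/z)f(x,z)]=[(1-xz)f(x,qz)]. \tag{3.1}$$

For $n\ge1$ put $\Phi(k,n)=(-1)^{n-k}q^{\binom{n-k+1}2}(aq)_{n+k-1}/(q)_{n-k}$, which is zero for $k>n$. Direct calculation gives

$$\alpha_n=(1/z_n-z_n)\sum_k\Phi(k,n)x_k\beta_k,$$

$$\Phi(k+1,n)=(1-x_kz_n)(1-x_k/z_n)\Phi(k,n), \tag{3.2}$$

$$(1-x_k/z_{n+1})\Phi(k,n+1)=(1-x_kz_n)\Phi(k,n). \tag{3.3}$$

Thus $\mathcal R=K\Phi(k,\cdot)$ is a submodule of $\mathrm{Seq}$, independent of $k$ and isomorphic to $E_{\sqrt a}$.

For $f\in\mathcal A$ and $k_0$ large, put $\Sigma(f)_n=\sum_{k\ge k_0}f(x_k,z_n)\Phi(k,n)w_k$. By (3.2),

$$\Sigma(\nabla f)=f(x_{k_0},z)\,w_{k_0-1}\,\Phi(k_0,\cdot).$$

By this and (3.3), $\Sigma$ induces a homomorphism of modules, independent of $k_0$:

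$$\Theta:H\to\mathrm{Seq}/\mathcal R,\qquad \alpha\bmod\mathcal R=(1/z-z)\,\Theta[f_0]. \tag{3.4}$$

**Lemma 5.** *Let $f,g\in\mathbb C(x)^*$, and let $Y\subset H$ be a submodule containing $[f]$. Then $[gf]$ lies in a submodule $Y'\supset Y$ such that $Y'/Y$ has finite length and each composition factor is an $E_\xi$, with $\xi=\infty$ or $\xi$ a pole of $g$.*

*Proof.* By (3.1), $S([f]-z^{-1}[xf])=[f]-z[xf]$. If $[f]\in Y$, then $[xf]$ satisfies the relation of $E_\infty$ modulo $Y$. If instead $[(x-\xi)f]\in Y$, then $[f]$ satisfies the relation of $E_\xi$ modulo $Y$. Apply these two steps to the linear factors of $g$. ∎

**Lemma 6.** *For fixed $\beta$, replacing $a$ by $aq$ does not change whether $\alpha$ is Liouvillian. If $a\equiv1$, it does not change whether $\alpha$ is of Hecke type.*

*Proof.* The kernel for $aq$ is a constant times $(1-x_kz_n)\Phi(k,n)$. So the new $\alpha$ is, modulo $\mathcal R$, a $K^*$-multiple of $\Theta[(1-xz)f_0]$. By (3.1), $[(1-xz)f_0]$ generates the same submodule as $[f_0]$ and $[xf_0]$ together. Apply Lemma 5. ∎

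### 3.4. Irreducibility

**Lemma 7.** *For every $h\in\mathbb C(x)^*$, the classes $[x^ih]$, $0\le i<D$, are linearly independent over $K$.*

*Proof.* Suppose $hG=\nabla g$ with $0\ne G\in K[x]$ and $\deg_xG<D$. Take a component in $K=\mathbb C(Z)\oplus z\mathbb C(Z)$ and clear denominators. We may then assume $G\in\mathbb C[x,Z]$ and $g\in\mathbb C(x)[Z]$.

Write $g=g_0(x)\gamma$ with $\gamma$ monic in $Z$. Let $\bar G$ be $G$ divided by its leading coefficient in $Z$. Then

$$x\bar G=\tilde r(x)\gamma(x)-(1-xZ+x^2)\gamma(qx),\qquad\tilde r=r\,g_0(x)/g_0(qx). \tag{3.5}$$

For $\xi\in\mathbb P^1$, let $\pi(\xi)\ge0$ and $\pi'(\xi)\ge0$ be the largest pole orders at $x=\xi$ among the coefficients of $\gamma$ and of $\bar G$, respectively. Then $\sum_\xi\pi'(\xi)\le\deg_xG<D$.

For $\xi\in\mathbb C^*$, (3.5) gives

$$\pi(\xi)-\operatorname{ord}_\xi\tilde r\le\pi'(\xi)+\pi(q\xi).$$

Sum this over an orbit and use (R1). The sum of $\pi'$ over the orbit is at least the number of poles of $r$, hence of $\varphi$, in that orbit.

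Suppose $\varphi$ has a pole at 0. Then $\tilde r(0)\notin q^{\mathbb Z}$ by (R3), so the leading terms on the right of (3.5) cannot cancel at 0. Hence $\pi'(0)\ge1+\max(0,-\operatorname{ord}_0r)$, which is the order of that pole. The same argument works at $\infty$, with $r/x^2$ in place of $r$.

Since $\varphi$ has $D$ poles in all, $\sum\pi'\ge D$. This is a contradiction. ∎

For $p\in K[x]$ of degree at most $D$, put $\langle p\rangle=[xp/Q]$. Let $M$ be the space of these classes. Put

$$F=P-ZQ,\qquad N(z)=F|_{x=z}=-Q(z)r(z)/z.$$

The zeros of $N$ in $\mathbb C^*$ are those of $r$, and $F|_{x=1/z}=N(1/z)$. Since $\nabla1=-xF/Q$, we have $\langle F\rangle=0$. So $\dim M=D$ by Lemma 7.

Subtracting multiples of $F$ shows that

$$e_i=\langle(1-xz)x^i\rangle\quad\text{and}\quad e'_i=\langle(1-x/z)x^i\rangle\qquad(0\le i<D)$$

are two bases of $M$. We have $\tau e_i=e_i$, $\sigma e_i=e_i'$ and $Se'_i=e_i$. Thus $M$ is stable under $\sigma$ and $\tau$.

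**Lemma 8.** *$M$ has no proper nonzero subspace stable under both $\sigma$ and $\tau$.*

*Proof.* A nonzero stable subspace $Y$ contains a nonzero $\sigma$-fixed vector. After multiplication by a polynomial in $Z$, that vector has a representative in $\mathbb C(x)[Z]$. Using $\nabla$ to lower the degree in $Z$, we obtain $[f]\in Y$ with $f\in\mathbb C(x)^*$.

For every $g\in\mathcal A$ we have $[g]=[(1-xz)(1-x/z)\,g(qx,z)/r(qx)]$. Iterating gives $[f]=[(xz,x/z)_j\,h_j]$ with $h_j\in\mathbb C(x)^*$. By (3.1),

$$S^i[f]=[(xz)_{j+i}(x/z)_{j-i}\,h_j]\qquad(|i|\le j).$$

These $2j+1$ polynomials in $x$ are independent, as evaluation at $x=q^{-l}/z$, $l=0,1,\dots$, shows. So they span the polynomials of degree at most $2j$. For large $j$, Lemma 7 gives $\dim Y\ge D$. ∎

Consequently, for any simple submodule $M_1\subset M$, either $M=M_1$ or $M=M_1\oplus\sigma M_1$.

**Proposition 9.** *(a) If $D\ge1$, some simple submodule of $M$ is isomorphic either to a subquotient of the module generated by $\alpha$, or to some $E_\xi$.*

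*(b) The sequence $\alpha$ is Liouvillian if and only if $M$ is solvable. In particular, this depends only on the function $r$, and not otherwise on $a$.*

*Proof.* (a) Suppose first that $\Theta(M)\ne0$. Then $\Theta$ is injective on some simple submodule $M_1$. Let $Y$ be the submodule generated by $[f_0]$. If $M_1\subset Y$, use (3.4). Otherwise $M_1$ embeds in $H/Y$, and it is an $E_\xi$ by Lemma 5.

Now suppose $\Theta(M)=0$. Put $h=x/Q$ and $\xi=x_{k_0}$. Write $\Sigma(x^ih)=u_i(z)\Phi(k_0,\cdot)$ for $0\le i\le D$, and $F=\sum F_i(Z)x^i$. Then $\sum F_iu_i=-w_{k_0-1}$, and (3.3) gives

$$\frac{u_i(qz)-u_{i+1}(qz)/(qz)}{1-\xi/(qz)}=\frac{u_i(z)-zu_{i+1}(z)}{1-\xi z}\qquad(0\le i<D).$$

The functions $u_i(1/z)$ satisfy the same equations; for the displayed one, substitute $z\mapsto1/(qz)$. So

$$\langle x^i\rangle\mapsto\big(u_i(z)-u_i(1/z)\big)\,\Phi(k_0,\cdot)$$

defines a homomorphism $M\to\mathcal R$, and its kernel is stable under $\sigma$. If it is nonzero, then $M\cong\mathcal R\cong E_{\sqrt a}$ by Lemma 8, as required.

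It remains to exclude $u_0\in\mathbb C(Z)$. Put $Z_n=z_n+1/z_n$ and $\phi_k(Z)=\prod_{j=k_0}^{k-1}(1-x_jZ+x_j^2)$. For large $n$, $u_0(z_n)$ is the value at $Z_n$ of the Newton series $\sum_{k\ge k_0}h(x_k)w_k\phi_k$. If $u_0\in\mathbb C(Z)$, there is a polynomial $g\ne0$ such that $g(Z)$ times this series agrees with a polynomial at every $Z_n$, $n\ge k_0$. These values determine the coefficients triangularly, so the product has only finitely many nonzero coefficients.

We have $Z\phi_k=(x_k+1/x_k)\phi_k-\phi_{k+1}/x_k$. So for large $k$, multiplication by $Z$ turns coefficients $f(x_k)w_k$ into $(Jf)(x_k)w_k$, where

$$Jf=(x+1/x)f-q\,r(x)f(x/q)/x=Zf-\nabla\big(qf(x/q)/x\big).$$

Hence $g(J)h=0$, and so $g(Z)[h]=0$. This contradicts Lemma 7.

(b) If $\alpha$ is Liouvillian, the submodule $M_1$ from (a) is solvable. Then so are $\sigma M_1$ and $M$. Conversely, if $M$ is solvable, apply Lemma 5 with $Y=M$ and $f=x/Q$, and use (3.4). This also covers $D=0$, where $M=0$. ∎

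## 4. Necessity in Theorem 1

### 4.1. The involutions at their fixed points

For $t\in\mathbb C^*$, let $O_t\subset K$ be the local ring at $t$. Write $O_tv$ for the $O_t$-span of a basis $v$ of $M$. Any two bases have the same span for all but finitely many $t$. Therefore the lattices

$$\Lambda_t^{\pm}=S^j(O_{q^jt}v)\qquad(\pm j\gg0)$$

depend neither on $j$ nor on $v$.

Let $s=\pm1$ and $\iota=\sigma$, or let $s=\pm q^{-1/2}$ and $\iota=\tau$. Since $\iota S\iota=S^{-1}$, the involution $\iota$ exchanges $\Lambda_s^+$ and $\Lambda^-_s$. So it acts linearly on the $D$-dimensional complex vector space

$$V_s=(\Lambda^+_s+\Lambda_s^-)\big/(z-s)(\Lambda^+_s+\Lambda_s^-).$$

**Lemma 10.** *(a) If $t=\pm1$, or if $t$ is a zero of $r$ outside the fixed orbits, then $\Lambda_t^+=O_te$ and $\Lambda_t^-=O_te'$.*

*(b) The $(-1)$-eigenspace of $\iota$ on $V_s$ has dimension at most 1. It is zero unless $r$ has a zero in the orbit of $s$.*

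*Proof.* Let $\Lambda^0_t$ be the $O_t$-span of $\langle1\rangle,\dots,\langle x^D\rangle$. Division with remainder gives $\Lambda_t^0=O_te+O_t\langle1\rangle$. Subtracting multiples of $F$ gives $\Lambda^0_t=O_te'$ if $r(t)\ne0$, and $\Lambda_t^0=O_te$ if $r(1/t)\ne0$. Hence

$$S\Lambda^0_{qt}=\Lambda^0_t\quad\text{unless }r(qt)=0\text{ or }r(1/t)=0. \tag{4.1}$$

(a) By (R2), the only points in the orbit of $t$ at which (4.1) can fail are $t$ and $t/q$. So $\Lambda_t^+=S\Lambda^0_{qt}=O_te$ and $\Lambda_t^-=S^{-1}\Lambda^0_{t/q}=O_te'$.

(b) If the orbit of $s$ contains no zero, then $\Lambda_s^\pm=\Lambda_s^0$. This lattice is spanned by the $\sigma$-fixed vectors $\langle x^i\rangle$, and also by the $\tau$-fixed vectors $e_i$. So $\iota$ acts trivially on $V_s$.

In general it suffices to span $\Lambda_s^++\Lambda_s^-$ by $\iota$-fixed vectors and one more vector.

For $s=\pm1$, both $z-1/z$ and $z-s$ generate the maximal ideal of $O_s$. So by (a), the sum is spanned by the $\sigma$-fixed vectors $\langle(x-s)x^i\rangle$, $i<D$, together with $(z-s)\langle1\rangle$.

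For $s=\pm q^{-1/2}$, (R2) and (4.1) give $\Lambda_s^-=\Lambda^0_s$, and so $\Lambda_s^+=\tau\Lambda_s^0$. The sum is spanned by the $e_i$, by $\langle1\rangle+\tau\langle1\rangle$ and by $\langle1\rangle$. ∎

### 4.2. The zeros of $r$

**Proposition 11.** *Suppose $M$ is solvable and $D\ge2$. Then one of the following holds.*

*(A) $M$ is not simple, $D=2$, and $r$ has a zero in each fixed orbit.*

*(B) $M$ is simple, $D\in\{2,3\}$, and there is $\Gamma\in GL_K(M)$ with $\Gamma S=\chi S\Gamma$, where $\chi$ has order $D$ in $\mathbb E$. If $D=3$, then $r$ has a zero in each fixed orbit. If $D=2$, it has zeros in two fixed orbits whose quotient is $\chi$.*

*Proof.* Suppose $M=M_1\oplus\sigma M_1$. An adapted basis shows that each $V_s$ splits accordingly, and $\iota$ exchanges the two summands. So its $(-1)$-eigenspace has dimension $D/2$, and Lemma 10 gives (A).

Now let $M$ be simple. An endomorphism commuting with $S$ has constant characteristic polynomial, hence an eigenvalue in $\mathbb C$. By simplicity it is a constant.

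*Existence of $\Gamma$.* Choose $m$ so that $M\otimes K_m$ has an $S^m$-stable line. The sum of all such lines is stable under $S$ and under $\mathrm{Gal}(K_m/K)$. By Galois descent it is the whole space. So the algebra of endomorphisms of $M\otimes K_m$ commuting with $S^m$ contains a nonscalar projection.

Conjugation by $S$ and conjugation by a Galois generator are commuting operators of finite order on this algebra. They therefore have a nonscalar joint eigenvector. It has the form $z^{j/m}\Gamma$, where $\Gamma\in\mathrm{End}_K(M)$, $\Gamma S=\chi S\Gamma$ and $\chi^m\equiv1$.

By simplicity $\Gamma$ is invertible. Also $\chi\not\equiv1$, since otherwise some $z^i\Gamma$ would commute with $S$ and be constant. Replacing $\Gamma$ by a power, we may assume that $\chi$ has prime order $\ell$ in $\mathbb E$.

*Action on $V_s$.* The map $\sigma\Gamma\sigma\Gamma$ commutes with $S$. So after scaling $\Gamma$,

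$$\sigma\Gamma\sigma=\Gamma^{-1},\qquad\tau\Gamma\tau=\chi\Gamma^{-1}. \tag{4.2}$$

Since $\Lambda_s^\pm$ do not depend on the basis, $\Gamma$ preserves them and acts invertibly on $V_s$. The power $\Gamma^\ell$ is a constant times a power of $z$. For $0<i<\ell$, the rational function $g=\operatorname{tr}\Gamma^i$ satisfies $g(qz)=\chi^{-i}g(z)$, so it is zero.

Hence $\Gamma$ has $\ell$ eigenspaces on $V_s$, each of dimension $D/\ell$. By (4.2), $\iota$ permutes them by $\lambda\mapsto1/\lambda$ or by $\lambda\mapsto\chi/\lambda$.

If $\ell$ is odd, then at each of the four points $s$ the involution exchanges $(\ell-1)/2$ pairs of eigenspaces. Lemma 10 forces $D=\ell=3$ and a zero in each fixed orbit.

If $\ell=2$, multiply $\Gamma$ by a power of $z$ so that $\chi=-1$ or $\chi^2=q$. This preserves the form of (4.2).

- If $\chi=-1$, then $\Gamma^2=\epsilon$ with $\epsilon=\pm1$, by (4.2). Thus $\sigma\Gamma\sigma=\epsilon\Gamma$ and $\tau\Gamma\tau=-\epsilon\Gamma$. One of the two involutions anticommutes with $\Gamma$ at both of its fixed points.
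- If $\chi^2=q$, then $\Gamma^2=\epsilon/z$ with $\epsilon=\pm1$. Thus $\sigma\Gamma\sigma=\epsilon z\Gamma$ and $\tau\Gamma\tau=\epsilon\chi z\Gamma$. So $\iota$ anticommutes with $\Gamma$ on $V_s$ for $s=-\epsilon$ and $s=-\epsilon/\chi$.

In both cases $\iota$ exchanges the two eigenspaces at two points whose quotient in $\mathbb E$ is $\chi$. Lemma 10 gives $D=2$ and the required zeros. ∎

### 4.3. The poles of $\varphi$

**Proposition 12.** *In case (A), all poles of $\varphi$ lie in $\mathbb C^*$. In case (B), the poles are all at 0, or all at $\infty$, or they are simple and lie one in each of the orbits of $\xi,\chi\xi,\dots,\chi^{D-1}\xi$, for some $\xi\in\mathbb C^*$.*

*Proof.* Let $\delta$ be the number of points among $0,\infty$ at which $\varphi$ has a pole. Counting the poles of $r/x=x+1/x-\varphi$ shows that

$$r\text{ has at most }D+2-\delta\text{ zeros.} \tag{4.3}$$

This settles case (A).

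In case (B), identify $M$ with the polynomials of degree less than $D$ through the basis $e'$. Then $Sp=z\,L(z)\,p(x,qz)$, where $L(z)$ is the $K$-linear map given on $p\in\mathbb C[x]$ by

$$(z-x)\,L(z)p=(1-xz)p(x)-\frac{(1-z^2)p(z)}{N(z)}\,F. \tag{4.4}$$

*Claim.* Suppose $z^jL(z)$ is regular at 0, or at $\infty$, with value $L_0$ there. Then the set of classes in $\mathbb E$ of nonzero eigenvalues of $L_0$ is stable under $\chi$.

This set consists of the classes of those $\mu\ne0$ for which $z^{j-1}Sv=\mu v$ has a nonzero formal Laurent series solution at the point. One inclusion follows by taking the leading coefficient of $v$. For the other, choose the eigenvalue in a given class of largest modulus (at 0) or smallest modulus (at $\infty$), and solve recursively. Since $\Gamma$ turns a solution for $\mu$ into one for $\mu/\chi$, the claim follows.

If $Q(0)\ne0$, then (4.4) gives

$$L(0)p=-\big(p-p(0)Q/Q(0)\big)/x.$$

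Its nonzero eigenvalues are the numbers $-1/\xi$ with $Q(\xi)=0$. By the claim, either $Q$ is constant or its roots are as stated.

If $Q(0)=0$ and $\deg Q=D$, then

$$L(\infty)p=-xp+p_{D-1}Q/Q_D,$$

where subscripts denote coefficients. Its eigenvalues are the numbers $-\xi$ with $Q(\xi)=0$. There are fewer than $D$ nonzero roots, so by the claim there are none. All poles are then at 0.

It remains to exclude $\delta=2$. By (4.3) and Proposition 11, we would have $D=2$, and we may take $Q=x$. Then $r=1+x^2-P$ is a quadratic with two nonzero roots, and $N=-r$. By (4.4), $zL(z)$ is regular at 0 with value $p\mapsto p(0)/r(0)$. This map has exactly one nonzero eigenvalue, which contradicts the claim. ∎

### 4.4. Conclusion

Let $T$ be Liouvillian, so that $M$ is solvable. If $D=0$, then $\beta$ is similar to some $B(b,a/b)$, which is in family 5. If $D=1$, then $\varphi$ has a single pole. With Propositions 11 and 12, this leaves three possibilities for $D\ge1$.

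*All poles of $\varphi$ lie in $\mathbb C^*$.* Then $r(0)=1$ and $r/x^2\to1$ at $\infty$. So $\beta$ is similar to

$$\frac{(c_1,\dots,c_D)_k}{(b_1,\dots,b_{D+2})_k}\qquad\text{with}\qquad\prod b_i\equiv a\prod c_i. \tag{4.5}$$

For $D=1$ this is family 1. Case (A) gives family 4. Case (B) gives families 2 and 3, the last lower parameter being determined by (4.5).

*The only pole is $\infty$.* Then $r$ is a polynomial with $r(0)=1$. Its degree is at most 2 if $D=1$, and is $D+1$ otherwise. So $\beta$ is similar to some $B(\mathbf b)$, and Proposition 11 supplies the special entries required in family 5.

*The only pole is 0.* Then $r/x^2$ is such a polynomial in $1/x$. In the same way, $\beta$ is similar to some $B^*(\mathbf b)$ in family 5. ∎

## 5. Sufficiency in Theorem 1

By Proposition 9(b), it is enough to give one Liouvillian example for each ratio $r$, up to the moves of §3.2, with any convenient value of $a$. We may multiply parameters by powers of $q$ so that no factor vanishes. By Lemma 6 we may also replace $a$ by $aq$.

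Theorem 3 covers family 1, family 2 with $\chi=-1$, and family 3 with $\chi$ a cube root of unity. Setting some $b_i=0$, or dividing (1.3) by $b_i$ and letting $b_i\to\infty$, gives the corresponding terms $B$ and $B^*$. This covers family 5, except when $m=3$ and the two special entries have quotient $\pm q^{1/2}$.

For the remaining $\chi$ we may take $\chi=t$ with $t^2=q$ or $t^3=q$. We use Rogers' sum [GR, (II.21)]:

$$\sum_{n=0}^k\frac{(1-At^{2n})(A,u,v,t^{-k};t)_n}{(1-A)(t,At/u,At/v,At^{k+1};t)_n}\Big(\frac{At^{k+1}}{uv}\Big)^n=\frac{(At,At/uv;t)_k}{(At/u,At/v;t)_k}.$$

The two pairs it yields below are known; compare [BIS].

For $t^2=q$, take $a=A^2$, $u=At/b$ and $v=-t^{-k}$. This gives the Bailey pair

$$\alpha_n=b^nq^{\binom n2}\frac{(1-At^{2n})(A,At/b;t)_n}{(1-A)(t,b;t)_n},\qquad\beta_k=\frac{(-b,-tb)_k}{(q,b^2,-At,-Aq)_k}.$$

We are free to choose $\sqrt a$, $b$ and the sign $A/\sqrt a$. So the ratios of these terms cover all of family 2 with $\chi=t$. The limits $b\to0$ and $b\to\infty$ cover the rest of family 5.

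For $t^3=q$, take $a=A^3$, $u=\omega t^{-k}$ and $v=\omega^2t^{-k}$, where $\omega=e^{2\pi i/3}$. This gives

$$\alpha_n=(-At)^nq^{\binom n2}\frac{(1-At^{2n})(A;t)_n}{(1-A)(t;t)_n},\qquad\beta_k=\frac{(At,At^2,Aq)_k}{(q)_k(aq)_{2k}}.$$

With $A=\xi^2$ and $\sqrt a=\xi^3$, the poles of the ratio lie in the orbits of $\xi,t\xi,t^2\xi$. Since $\xi$ is arbitrary, this covers family 3 with $\chi=t$.

In both pairs, with $t^d=q$, the quotient $\alpha_{n+d}/\alpha_n$ is rational in $q^{n/d}$ on each residue class modulo $d$. So $\alpha$ is Liouvillian.

Finally, the finite Jacobi triple product

$$\sum_{n=-k}^k\frac{(-b)^nq^{\binom n2}}{(q)_{k-n}(q)_{k+n}}=\frac{(b,q/b)_k}{(q)_{2k}} \tag{5.1}$$

is a Bailey pair for $a=1$, with $\alpha_n=(-1)^nq^{\binom n2}(b^n+(q/b)^n)$ for $n\ge1$. Taking $b=c/\sqrt a$ covers family 4, unless $b\equiv1$. In that case the term also belongs to family 1. This completes the proof of Theorem 1. ∎

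## 6. Proof of Theorem 2

**Necessity.** Suppose $\alpha$ is of Hecke type. It is then Liouvillian, so Section 4 applies. If $D=0$, we get (ii). If $M$ is not simple, we are in case (A) and get (iii).

So let $M$ be simple. By Proposition 9(a), either $M$ is Gaussian, or $M\cong E_\xi$ with $\xi\in\mathbb C^*$ and $\xi^2\not\equiv1$.

We first exclude the second option. In that case $D=1$, so $r=p/(p_0+p_3x)$ for a polynomial $p=\sum_{i=0}^3p_ix^i$. By (4.4),

$$Se_0'=\frac{z^4p(1/z)}{p(z)}\,e'_0.$$

This multiplier must equal that of $E_\xi$, up to a factor $g(qz)/g(z)$. Comparing leading terms at $z=0$ gives $p_0p_3\ne0$ and $-p_0/p_3\equiv\xi$. So $r$ has a pole in the orbit of $\xi$. Comparing poles of the multipliers in that orbit shows that $p$ has a zero there. This contradicts (R1).

Thus $M$ is Gaussian and simple. It therefore has a basis of shifts of one vector with $S^mv=cz^\lambda v$. Using this basis, we see that $\Lambda_t^+=\Lambda_t^-$ for every $t\in\mathbb C^*$.

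Let $t$ be a zero of $r$ other than $\pm q^{1/2}$. Lemma 10(a) gives $O_te=O_te'$, so $L(z)$ is regular at $t$. The polynomial $F$ does not vanish identically at $z=t$. Hence (4.4), with $p=1$, shows that $(1-z^2)/N(z)$ is regular at $t$. So $t=\pm1$ and the zero is simple.

Replacing $a$ by $aq$ exchanges the orbits of $\pm1$ with those of $\pm q^{1/2}$, and Lemma 6 lets us repeat the argument. Unless we are in case (iii), all zeros of $r$ are therefore simple and lie in distinct fixed orbits.

By §4.4, either (i) holds, or $\beta$ is similar to (4.5) with $D+2\le4$. If $D=2$, this is (iii). If $D=1$, the upper parameter is equivalent to the fourth special value $b$. Then $\beta$ is similar to $(b)_k^2/(q)_{2k}$, which is again (iii).

**Sufficiency.** By Lemma 6, the choice of $a\in\{1,q,q^2,\dots\}$ does not matter. By Lemma 5 and (3.4), the stated rational factors preserve Hecke type, because the corresponding $E_\xi$ are Gaussian. In particular, we may shift special parameters by powers of $q$.

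For (ii) with $a=1$, the $q$-Pfaff–Saalschütz sum [GR, (II.12)] gives

$$T_n=\frac{(1-b)(1-1/b)\,q^n}{(1-bq^n)(1-q^n/b)}\qquad(n\ge1).$$

For (iii) with $b\not\equiv1$, use (5.1).

For the other cases, apply Theorem 3 with $a=q^3$ or $a=q^4$. The right side of (1.3) and the factor $(a)_n/(q)_n$ are then rational in $q^n$. Suppose each $b_i$ is 0, is $\infty$, or satisfies $b_i^2\in aq^{2+d\mathbb Z}$. Then each factor $(b_i-aq^{n-d+1})/(1-b_iq^{n-1})$ is a monomial in $q^n$ times $g(q^n)/g(q^{n-d})$, with $g$ rational. So $T$ is of Hecke type.

- The case $d=1$ gives (i) for subsets with at most two elements, and (iii) with $b\equiv1$.
- The case $d=2$ gives the three-element subsets, since each contains a pair equivalent to $\pm\sqrt{aq}$ for one of the two values of $a$.
- The case $d=3$ gives the full set. ∎

## References

[A1] G. E. Andrews, On $q$-analogues of the Watson and Whipple summations, *SIAM J. Math. Anal.* 7 (1976).

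[A2] G. E. Andrews, The fifth and seventh order mock theta functions, *Trans. Amer. Math. Soc.* 293 (1986).

[BH] F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989).

[BIS] D. Bressoud, M. Ismail and D. Stanton, Change of base in Bailey pairs, *Ramanujan J.* 4 (2000).

[C] Y.-S. Choi, Tenth order mock theta functions in Ramanujan's lost notebook, I and II, *Invent. Math.* 136 (1999) and *Adv. Math.* 156 (2000).

[CW] D. Chen and L. Wang, Representations of mock theta functions, *Adv. Math.* 365 (2020); arXiv:1811.07686.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[HS] P. Hendriks and M. Singer, Solving difference equations in finite terms, *J. Symbolic Comput.* 27 (1999).

[L1] Z.-G. Liu, On the $q$-derivative and $q$-series expansions, *Int. J. Number Theory* 9 (2013); arXiv:1805.04618.

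[L2] Z.-G. Liu, On a transformation of triple $q$-series and Rogers–Hecke type series, *SIGMA* 20 (2024), 086; arXiv:2401.14099.

[Lo] J. Lovejoy, Bailey pairs and indefinite quadratic forms, *J. Math. Anal. Appl.* 410 (2014).

[MSZ] J. Mc Laughlin, A. Sills and P. Zimmer, Some implications of Chu's ${}_{10}\psi_{10}$ extension of Bailey's ${}_6\psi_6$ summation formula, arXiv:1901.05330.

[R] E. Rains, The noncommutative geometry of elliptic difference equations, arXiv:1607.08876.

[S] L. J. Slater, A new proof of Rogers's transformations of infinite series, *Proc. London Math. Soc.* (2) 53 (1951).

[W] J. Wimp, Irreducible recurrences and representation theorems for ${}_3F_2(1)$, *Comput. Math. Appl.* 9 (1983), 669–678.

[WM] J. Wang and X. Ma, Expansion formulas of basic hypergeometric series via the $(1-xy,y-x)$-inversion and their applications, arXiv:1301.3582.
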